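\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}

\begin{document}
\title{Affine line bundles over punctured quotient surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonisomorphic $\A^1$-bundles can have isomorphic total spaces: Dubouloz, Finston and Mehta found that the threefold $x^mv-y^nu=1$, a bundle over the punctured plane $\A^2_*$, depends only on $m+n$. We classify, as abstract varieties, all affine total spaces of $\A^1$-bundles over all punctured quotient surfaces $\A^2_*/G$. For cyclic $G$ there are finitely many, and we give complete invariants. For noncyclic $G$ the total space determines the bundle. This answers a question of these authors about the singularity $x^2+y^3+z^5=0$. We also show that in every dimension the hypersurface $\sum x_i^{m_i}u_i=1$ depends only on the product of the exponents, while dependence on their sum alone already fails in dimension five.
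\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\C$. An $\A^1$-bundle over a variety $U$ is a morphism $Y\to U$ which is Zariski locally a product with the affine line. Principal $\Ga$-bundles are examples, and they are classified by $H^1(U,\cO_U)$. On an affine variety with coordinate ring $A$, actions of $\Ga$ correspond to locally nilpotent derivations of $A$. The intersection of the kernels of these derivations is the Makar-Limanov invariant $ML(A)$.

Let $\A^2_*=\A^2\setminus\{0\}$. A finite subgroup $G\subset GL_2(\C)$ is called \emph{small} if it acts freely on $\A^2_*$, and we then write $U_G=\A^2_*/G$. These surfaces are the punctured quotient singularities, together with the punctured plane. Our purpose is to decide when two affine threefolds that are $\A^1$-bundles over such surfaces are isomorphic.

Over a base of nonnegative logarithmic Kodaira dimension, the total space of an $\A^1$-bundle determines the bundle; see \cite{FM,Du}. The surfaces $U_G$ have negative Kodaira dimension, and the main theorem of Dubouloz, Finston and Mehta \cite{DFM} shows that this matters. The threefolds
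\[
X_{m,n}:\ x^mv-y^nu=1
\]
are distinct bundles over $\A^2_*$, and yet $X_{m,n}\cong X_{p,q}$ when $m+n=p+q$. The same paper leaves open whether the analogous threefolds $E_{m,n,k}$, attached to the binary icosahedral group, are isomorphic. Dubouloz and Finston \cite{DF} extended the theorem to all homogeneous bundles of a given degree over $\A^2_*$. They also used the de Rham class of the volume form to prove that $X_{m,n}\not\cong X_{1,1}=SL_2$ for $m+n\geq 3$. Casals and Murphy \cite{CM} showed that the $X_{m,1}$ with $m\geq2$ are Stein deformation equivalent to one another but not to $SL_2$. The possibility that they are all isomorphic is raised in \cite{Du}.

Theorems \ref{cyclic} and \ref{noncyclic} settle the classification for every small group, with no homogeneity assumption. They can be summarized as follows.

\medskip
\emph{Let $Y\to U_G$ be an $\A^1$-bundle with $Y$ affine. If $G$ is cyclic, the variety $Y$ is classified by the weights of $G$ on $\A^2$ up to sign and order, the weight of $G$ on the volume form of the universal cover of $Y$, and a ``type'' with three possible values. If $G$ is not cyclic, the variety $Y$ determines $G$ and the bundle up to a linear change of coordinates.}
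\medskip

The theorem of \cite{DFM} is contained in the case $G=\{1\}$. At the other extreme, the $E_{m,n,k}$ are pairwise nonisomorphic, although their cylinders are isomorphic. In the last section we extend the theorem of \cite{DFM} in a second direction, to any number of variables, where the sum of the exponents has to be replaced by their product.

The isomorphisms in \cite{DFM,DF} come from the Danilov--Gizatullin theorem, which is not used here. Ours come from changes of coordinates that alter the gluing along an infinitesimal neighborhood of a divisor, in the spirit of \cite{DMP}.

\section{$\A^1$-bundles over $U_G=\A^2_*/G$}

Put $B=\C[x,y]$ and $\m=(x,y)$. For $\xi\in\C[x^{\pm1},y^{\pm1}]$, let $X_\xi\to\A^2_*$ be the bundle obtained by gluing
\[
\Spec\C[x^{\pm1},y,s]\quad\text{and}\quad\Spec\C[x,y^{\pm1},t]\qquad\text{by}\qquad t=s+\xi .
\]
It depends only on the class of $\xi$ in
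\[
H=H^1(\A^2_*,\cO)=\bigoplus_{i,j\geq1}\C\,x^{-i}y^{-j}.
\]
For instance, $\xi=x^{-m}y^{-n}$ gives $X_{m,n}$, with $u=x^ms$ and $v=y^nt$. Since $\A^2_*$ has trivial Picard group and only constant units, every $\A^1$-bundle over it is some $X_\xi$, with $\xi\in H$ unique up to a nonzero scalar.

The threefold $X_\xi$ carries the locally nilpotent derivation $\delta=\partial_s=\partial_t$, with kernel $B$, and the volume form
\[
\omega=dx\wedge dy\wedge ds=dx\wedge dy\wedge dt .
\]
Its units are constant, so every algebraic volume form on it is a scalar multiple of $\omega$.

Let $\res\xi$ be the coefficient of $x^{-1}y^{-1}$ in $\xi$. We say that a nonzero class $\xi$ has
\begin{itemize}
\item \emph{type I} if $\xi$ is a multiple of $x^{-1}y^{-1}$;
\item \emph{type II} if $\res\xi=0$;
\item \emph{type III} otherwise.
\end{itemize}
The line $\C x^{-1}y^{-1}$ is the part of $H$ of degree $-2$, so the type is unaffected by linear changes of coordinates.

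The next lemma is a form of the Serre construction; compare \cite{Du}. The affineness assertion is in \cite{DFM,DF}.

\begin{lemma}\label{serre}
Let $0\neq\xi\in H$. The $B$-module $F=\ker\delta^2$ has a basis $u,v$ which identifies $X_\xi$ with a hypersurface $fv-gu=1$ in $\A^4$. Here $f,g\in B$ generate the annihilator of $\xi$, which is an $\m$-primary ideal.
\end{lemma}

\begin{proof}
The functions of degree at most one on the fibers form a locally free sheaf $\mathcal F$ on $\A^2_*$. It sits in an extension
\[
0\to\cO\to\mathcal F\xrightarrow{\ \delta\ }\cO\to0
\]
of class $\pm\xi$. The direct image of $\mathcal F$ on $\A^2$ is coherent and reflexive, hence locally free, hence free. Choose a basis $u,v$ and write $1=fv-gu$. Then $f,g$ have no common zero on $\A^2_*$, and $X_\xi$ is the part of the hypersurface $fv-gu=1$ lying over $\A^2_*$.

The surjection $\mathcal F\to\cO$ given by $u\mapsto f$, $v\mapsto g$ has the same kernel as $\delta$, so it is a scalar multiple of $\delta$. By the cohomology sequence, $(f,g)=\delta(F)$ is the annihilator of $\xi$. This is a proper ideal, so $f(0)=g(0)=0$ and the hypersurface has no point over the origin.
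\end{proof}

Now let $G$ be small and let $Y\to U_G$ be an $\A^1$-bundle. Its pullback to $\A^2_*$ is a bundle $X_\xi$ with a $G$-action. If $\xi=0$, averaging a section over $G$ gives a section of $Y$, and then $Y$ is not affine because $U_G$ is not. If $\xi\neq0$, then $\xi$ is an eigenvector of $G$, and $Y=X_\xi/G$ is affine by Lemma \ref{serre}.

Conversely, let $\xi\ne0$ be an eigenvector of $G$. The bundle automorphisms of $X_\xi$ that cover elements of $G$ form an extension of $G$ by the group $B$ of translations. Since $H^1(G,B)=H^2(G,B)=0$, this extension splits, uniquely up to conjugacy. The quotient
\[
Y(G,\xi)=X_\xi/G\longrightarrow U_G
\]
is an $\A^1$-bundle in the \'etale topology, hence in the Zariski topology. Finally, $X_\xi$ has the homotopy type of $S^3$, so it is the universal cover of $Y(G,\xi)$. We have obtained the following.

\begin{proposition}\label{bundles}
The $\A^1$-bundles over $U_G$ with affine total space are the $Y(G,\xi)$, where $\C\xi$ runs over the $G$-stable lines in $H$. The varieties $Y(G,\xi)$ and $Y(G',\xi')$ are isomorphic if and only if some isomorphism of varieties $X_\xi\to X_{\xi'}$ conjugates $G$ to $G'$.
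\end{proposition}

The principal $\Ga$-bundles over $U_G$ correspond to the classes in $H^1(U_G,\cO)=H^G$.

\section{Isomorphy classes for cyclic $G$}

Let $G$ be cyclic of order $d\geq1$. We identify it with $\mu_d$ and diagonalize it. Its action is then a $\Z/d$-grading in which $x$ and $y$ have weights $\alpha,\beta\in(\Z/d)^*$. A nonzero class
\[
\xi=\sum_{i,j\geq1}c_{ij}x^{-i}y^{-j}
\]
is an eigenvector when all its monomials have the same weight. Giving this weight to $s$ and $t$ lifts the action to $X_\xi$. We call a monomial $x^{-i}y^{-j}$ with $i,j\ge1$ \emph{admissible} if it has the weight of $\xi$. The weight of $\omega$ is
\[
\kappa=(1-i)\alpha+(1-j)\beta\qquad(x^{-i}y^{-j}\text{ admissible}).
\]
Types I and III occur only when $\kappa=0$. Write $\xi\sim\xi'$ if the varieties $X_\xi$ and $X_{\xi'}$ are $G$-equivariantly isomorphic.

Let $n$ be the largest $j$ occurring in $\xi$, and let $m$ be the largest $i$ with $c_{in}\neq0$. We call $x^{-m}y^{-n}$ the \emph{$y$-leading monomial} of $\xi$. The $x$-leading monomial is defined symmetrically, and all statements below also hold with $x$ and $y$ exchanged.

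\begin{lemma}\label{move}
Let $x^{-m}y^{-n}$ be the $y$-leading monomial of $\xi$, and put $\varphi=y^n\xi$. Let $\lambda\in\C$, and let $k\geq1$ and $b\geq0$ be integers such that
\begin{equation}\label{weight}
k\beta=(1+bm)\alpha\quad\text{in }\Z/d .
\end{equation}
Set
\begin{equation}\label{lagrange}
\tilde\varphi=\sum_{0\leq r<n/k}\frac{(-\lambda y^k)^r}{r!\,(rb+1)}\,\partial_x^r\big(\varphi^{rb+1}\big),
\end{equation}
and let $\tilde\xi\in H$ be the class of $y^{-n}\tilde\varphi$. Then $\xi\sim\tilde\xi$, and the two classes have the same coefficients $c_{1j}$.
\end{lemma}

\begin{proof}
By \eqref{weight}, each term of \eqref{lagrange} has the weight $-m\alpha$ of $\varphi$. The terms with $r\geq1$ are divisible by $y$, so $\tilde\xi\neq0$. They are also derivatives with respect to $x$, so they do not affect the $c_{1j}$. The Lagrange inversion formula gives
\begin{equation}\label{inversion}
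\tilde\varphi(x+\lambda y^k\varphi^b,\,y)\equiv\varphi(x,y)\pmod{y^n}
\end{equation}
in $\C(x)[[y]]$.

Put $v=y^nt=\varphi+y^ns$. The divisor $\{y=0\}$ of $X_\xi$ is prime, with local ring $\cO=\C[x,y,s]_{(y)}$, and its complement is $\Spec\C[x,y^{\pm1},t]$. Therefore
\begin{equation}\label{intersection}
\C[X_\xi]=\C[x,y^{\pm1},t]\cap\C[x,y,s]_{(y)} .
\end{equation}
This description is valid for any cocycle. Define
\[
\tilde x=x+\lambda y^kv^b,\qquad \tilde s=t-y^{-n}\tilde\varphi(\tilde x,y).
\]
These have the same weights as $x$ and $s$. Clearly $\C[\tilde x,y^{\pm1},t]=\C[x,y^{\pm1},t]$, and $\tilde x,y,\tilde s$ generate the function field.

In $\cO$ the element $\tilde x$ is a unit, congruent to $x+\lambda y^k\varphi^b$ modulo $y^{n+1}$. By \eqref{inversion} there is an $h\in\C(x)$ with
\[
\tilde\varphi(\tilde x,y)\equiv\varphi(x,y)+y^nh(x)\pmod{y^{n+1}\cO}.
\]
Hence $\tilde s\in\cO$, and the residues of $\tilde x$ and $\tilde s$ modulo $y$ are $x$ and $s-h(x)$. These are algebraically independent. So $\cO$ dominates the discrete valuation ring $\C[\tilde x,y,\tilde s]_{(y)}$, and the two rings are equal since they have the same fraction field.

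Thus \eqref{intersection} remains true with $\tilde x,\tilde s$ in place of $x,s$. Since $t=\tilde s+y^{-n}\tilde\varphi(\tilde x,y)$, this identifies the graded rings $\C[X_\xi]$ and $\C[X_{\tilde\xi}]$. Both varieties are affine by Lemma \ref{serre}, so they are equivariantly isomorphic.
\end{proof}

When $m$ and $d$ have a common factor, condition \eqref{weight} rules out many values of $k$. A descent resembling Euclid's algorithm gets around this.

\begin{proposition}\label{normal}
Suppose that $\xi$ is not of type I. Let $M\geq2$ be any integer with $(1-M)\alpha=\kappa$ in $\Z/d$. Then
\[
\xi\sim x^{-M}y^{-1}+c\,x^{-1}y^{-1},
\]
where $c=0$ for type II and $c=1$ for type III.
\end{proposition}

\begin{proof}
\emph{Step 1: up to exchanging $x$ and $y$, repeated use of Lemma \ref{move} leads to a class with $y$-leading monomial $x^{-1}y^{-n}$, $n\geq2$.}

Let $x^{-m}y^{-n}$ and $x^{-p}y^{-q}$ be the $y$-leading and $x$-leading monomials. Then $m\leq p$ and $q\leq n$, so $m>n$ implies $q<p$. We may therefore assume $m\leq n$, and we argue by induction on $m$. If $m=1$, then $n\geq2$ because $\xi$ is not of type I.

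Suppose that $2\leq m\leq n$. Since $\alpha$ and $\beta$ are units, there is a $k$ with
\[
1\leq k<m,\qquad k\beta\equiv\alpha\pmod{\gcd(m,d)}.
\]
Then \eqref{weight} holds for infinitely many $b$. Choose one with $bm>np$, and apply Lemma \ref{move} with $\lambda=1$. The last index in \eqref{lagrange} is $r_0=\lfloor(n-1)/k\rfloor\geq1$.

For $j<n$, the coefficient of $y^j$ in $\varphi^l$ is a sum of products of $l$ coefficients of $\varphi$, of which all but at most $j$ equal $\varphi(x,0)$. Its pole order at $x=0$ is thus at most $lm+np$. So, modulo $y^n$, the terms of \eqref{lagrange} with $r<r_0$ have pole order at most
\[
\big((r_0-1)b+1\big)m+np+r_0<(r_0b+1)m+r_0 .
\]
The term with $r=r_0$ is divisible by $y^{r_0k}$, and its coefficient of $y^{r_0k}$ has pole order exactly $(r_0b+1)m+r_0$. It follows that the $x$-leading monomial $x^{-\tilde p}y^{-\tilde q}$ of $\tilde\xi$ satisfies
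\[
\tilde q\leq n-r_0k\leq k<m<\tilde p .
\]
After exchanging $x$ and $y$, the induction hypothesis applies.

\emph{Step 2: if the $y$-leading monomial of $\xi$ is $x^{-1}y^{-n}$, then}
\begin{equation}\label{free}
\xi\sim\sum_jc_{1j}x^{-1}y^{-j}+\eta
\end{equation}
\emph{for every linear combination $\eta$ of admissible monomials $x^{-i}y^{-j}$ with $i\geq2$ and $j<n$.}

For such a monomial take $k=n-j$ and $b=i-2$. Condition \eqref{weight} then says precisely that the monomial is admissible, and
\[
\tilde\varphi\equiv\varphi+\lambda\,c_{1n}^{\,i-1}x^{-i}y^{k}\pmod{y^{k+1}} .
\]
So we can give $c_{ij}$ any value, without changing any other $c_{i'j'}$ with $j'\geq j$ or with $i'=1$. Doing this finitely many times for each of $j=n-1,n-2,\dots,1$ in turn proves \eqref{free}.

\emph{Step 3.} Suppose that the $y$-leading monomial is $x^{-1}y^{-n}$ with $n\geq2$. Apply \eqref{free} with $\eta=x^{-M}y^{-1}$. The resulting class has $x$-leading monomial $x^{-M}y^{-1}$. The symmetric form of \eqref{free}, with $\eta=0$, now gives
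\[
\xi\sim x^{-M}y^{-1}+c_{11}x^{-1}y^{-1}.
\]
If Step 1 ended with $x$ and $y$ exchanged, the same argument leads first to a class $x^{-1}y^{-N}+c_{11}x^{-1}y^{-1}$ with $N\geq2$, to which the preceding applies. The residue $c_{11}$ has not changed at any stage. If it is nonzero, rescaling $x$ and the fiber coordinates makes it equal to $1$.
\end{proof}

It remains to separate the normal forms. The first lemma combines the arguments of \cite{DF} with a theorem of Casals and Murphy.

\begin{lemma}\label{types}
If $\xi,\xi'\in H$ are nonzero and $X_\xi\cong X_{\xi'}$, then $\xi$ and $\xi'$ have the same type.
\end{lemma}

\begin{proof}
A smooth section over the boundary of the unit bidisc generates $H_3(X_\xi,\Z)$. Over the solid tori $|x|=1$ and $|y|=1$, the form $\omega$ has primitives $s\,dx\wedge dy$ and $t\,dx\wedge dy$. By Stokes' theorem its period is
\[
\pm\int_{|x|=|y|=1}\xi\,dx\wedge dy=\pm(2\pi i)^2\res\xi .
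\]
As $\omega$ is unique up to a scalar, this separates type II from the other two.

By Proposition \ref{normal} with $d=1$, a threefold of type III is isomorphic to $x^2v-yu=1+x$. Write $e^{-x}(1+x)=1+x^2h(x)$ with $h$ entire. Then
\[
(x,y,u,v)\longmapsto(x,\,y,\,e^{-x}u,\,e^{-x}v-h(x))
\]
is a biholomorphism from this threefold onto $X_{2,1}$.

The complete symplectic structure defined on a Stein manifold by an exhausting strictly plurisubharmonic function depends, up to symplectomorphism, only on the complex manifold \cite{EG}. For $X_{1,1}$ it is that of $T^*S^3$, which contains a Lagrangian sphere. By \cite[Theorem 1.1 and its corollary]{CM}, the manifold $X_{2,1}\cong\{x^2v+z_1^2+z_2^2=1\}$ contains no closed exact Lagrangian submanifold, and in particular no Lagrangian $3$-sphere. So types I and III are not even biholomorphic.
\end{proof}

The homotopy type of $Y(G,\xi)$ is that of the lens space $S^3/G$, which does not determine the weights. The algebraic structure, however, fixes a simple homotopy type. The argument is the one used by Durfee \cite{Dur} for neighborhoods of algebraic sets.

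\begin{lemma}\label{torsion}
Let $\mu_d$ act on $X_\xi$ and $X_{\xi'}$ as above, with weights $(\alpha,\beta)$ and $(\alpha',\beta')$ on the plane. If the two varieties are equivariantly isomorphic, then $(\alpha',\beta')$ is obtained from $(\alpha,\beta)$ by changes of sign and a permutation.
\end{lemma}

\begin{proof}
Choose $l$ so that $x^ls$ and $y^lt$ are regular on $X_\xi$. With $r^2=|x|^2+|y|^2$ and $r>0$, put
\[
\sigma=\frac{|x|^{2l}s+|y|^{2l}t}{|x|^{2l}+|y|^{2l}},\qquad w=r-r^{-1}.
\]
Then $(r^{-1}(x,y),w,\sigma)$ is an equivariant diffeomorphism $X_\xi\to S^3\times\R\times\C$. It makes $Y=X_\xi/\mu_d$ a Euclidean vector bundle over the lens space $L=S^3/\mu_d$. The squared norm $\rho_0=w^2+|\sigma|^2$ is a smooth proper semialgebraic function on $Y$. Define $Y'$ and $L'$ likewise, and let $\rho_1$ be the pullback of the squared norm of $Y'$ by the given isomorphism $Y\to Y'$.

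Let $\Sigma\subset Y$ be the set of points that are critical for some
\[
\rho_\tau=(1-\tau)\rho_0+\tau\rho_1,\qquad 0\leq\tau\leq1 .
\]
This set is semialgebraic. If it were not relatively compact, it would contain a semialgebraic arc going to infinity. Along this arc $\rho_0$ and $\rho_1$ tend to $+\infty$, so both eventually have positive derivative, which contradicts the definition of $\Sigma$. Hence, for large $R$, the sets $\{\rho_\tau\leq R\}$ form an isotopy of smooth compact domains.

The isomorphism $Y\to Y'$ is therefore isotopic to a diffeomorphism carrying a closed disc bundle over $L$ onto one over $L'$. So the induced homotopy equivalence $L\to L'$ is simple. It also respects the identifications of the fundamental groups with $\mu_d$. By the theorem of Reidemeister and Franz \cite[(30.1)]{Co}, the existence of such an equivalence forces the weights to agree up to signs and order.
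\end{proof}

\begin{theorem}\label{cyclic}
Let $G$ and $G'$ be small cyclic groups, and let $\xi$ and $\xi'$ be nonzero eigenvectors for them, with data $(d,\alpha,\beta,\kappa)$ and $(d',\alpha',\beta',\kappa')$. Then $Y(G,\xi)\cong Y(G',\xi')$ as varieties if and only if
\begin{enumerate}
\item $d=d'$, and $\xi$ and $\xi'$ have the same type;
\item for some $\nu\in(\Z/d)^*$ we have $\kappa'=\nu\kappa$ and, up to order, $(\alpha',\beta')=(\pm\nu\alpha,\pm\nu\beta)$, the two signs being independent.
\end{enumerate}
\end{theorem}

\begin{proof}
Changing the identification of $G$ with $\mu_d$ multiplies $(\alpha,\beta,\kappa)$ by an arbitrary unit $\nu$. Suppose that the varieties are isomorphic. By Proposition \ref{bundles}, $d=d'$, and after such a change there is an equivariant isomorphism $X_\xi\to X_{\xi'}$. It preserves the volume forms up to a scalar, so $\kappa=\kappa'$. Lemmas \ref{types} and \ref{torsion} give the remaining conditions.

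For the converse, Proposition \ref{normal} identifies $X_\xi$ equivariantly with
\[
x^Mv-yu=1+cx^{M-1},
\]
where $(x,y,u,v)$ have weights $(\alpha,\beta,-\beta,-M\alpha)$ and $(1-M)\alpha=\kappa$. For type I we take $M=1$ and $c=0$. Thus $Y(G,\xi)$ depends only on $(d,\alpha,\beta,\kappa)$ and the type. Exchanging $y$ and $u$ in this equation replaces $\beta$ by $-\beta$, and preserves $\alpha$, $\kappa$ and the type. Exchanging the coordinates of the plane permutes $\alpha$ and $\beta$, and preserves $\kappa$ and the type. Together with multiplication by $\nu$, these operations generate all the changes allowed in (2).
\end{proof}

\begin{example}
For principal $\Ga$-bundles we have $\kappa=\alpha+\beta$. So the nontrivial principal $\Ga$-bundles over $U_G$ have exactly three total spaces if the cyclic group $G$ lies in $SL_2$, and exactly one if it does not. For $G=\{1\}$, all $X_{m,n}$ with $m+n\geq3$ have type II and are therefore isomorphic. This contains the theorem of \cite{DFM}.
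\end{example}

\begin{example}
Take $d=7$, $\kappa=0$ and any one type. The weights $(1,1)$ and $(1,-1)$ give isomorphic threefolds over nonisomorphic bases. The weights $(1,1)$ and $(1,2)$ give threefolds that are homotopy equivalent but not isomorphic.
\end{example}

\section{Isomorphy classes for noncyclic $G$}

Now let $G$ be small and not cyclic. A small group that preserves a line acts faithfully on it, and so is cyclic. Hence $G$ acts irreducibly on $\C^2$. We use the filtration method of Kaliman and Makar-Limanov \cite{KML} to show that nothing like Lemma \ref{move} is possible in this case.

\begin{lemma}\label{rigid}
Let $\xi$ be a nonzero eigenvector of $G$ that is not of type I, and put $A=\C[X_\xi]$. Every locally nilpotent derivation $\partial$ of $A$ that is an eigenvector for conjugation by $G$ vanishes on $B$.
\end{lemma}

\begin{proof}
Write $A=B[u,v]/(fv-gu-1)$ as in Lemma \ref{serre}. The ideal $(f,g)$ is $G$-stable, so its image in $\m/\m^2$ is zero or everything. In the second case $(f,g)=\m$ by Nakayama's lemma, and $\xi$ has type I. Therefore $f,g\in\m^2$.

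Filter $A$ by the degree in $u,v$, so that $A_0=B$ and $A_i=F^i$ for $i\geq1$. This filtration is $G$-stable, and its graded ring is the domain
\[
\operatorname{gr}A=B[u,v]/(fv-gu).
\]
The part of $V=\Spec(\operatorname{gr}A)$ over $\A^2_*$ is $\A^2_*\times\Spec\C[T]$, where $(u,v)=(fT,gT)$. The rest of $V$ is the plane $x=y=0$. All points of this plane are singular on $V$, because $f,g\in\m^2$. So the smooth locus of $V$ is $\A^2_*\times\A^1$, and its ring of regular functions is $B[T]$. The group $G$ acts on this ring by graded automorphisms, so $T$ is an eigenvector.

Suppose that $\partial\ne0$, and let $k$ be the least integer such that $\partial A_i\subset A_{i+k}$ for all $i$. Then $\partial$ induces a nonzero locally nilpotent derivation $\bar\partial$ of $\operatorname{gr}A$, homogeneous of degree $k$, which is again an eigenvector of $G$. The corresponding $\Ga$-action preserves the smooth locus of $V$. Hence $\bar\partial$ extends to a derivation of $B[T]$ with the same properties.

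Assume that $k\geq0$. Then $T$ divides $\bar\partial T$, so $\bar\partial T=0$ by local nilpotency. Thus $\bar\partial=T^k\partial_0$, where $\partial_0$ is a nonzero locally nilpotent derivation of $B$ with $G$-stable kernel. By Rentschler's theorem \cite{Re}, this kernel is $\C[p]$ for a coordinate $p$ of $B$, which we choose with $p(0)=0$. Then $p$ is an eigenvector of $G$, and so is its nonzero linear part. This contradicts irreducibility. Hence $k<0$, and $\partial B=0$.
\end{proof}

To compare two bundles of type I we need a fact that can be read from the classical list of small groups \cite{Br}. We include a short proof.

\begin{lemma}\label{groups}
Two isomorphic noncyclic small groups are conjugate in $GL_2(\C)$.
\end{lemma}

\begin{proof}
The center of $G$ consists of its scalars. The quotient $\bar G\subset PGL_2(\C)$ is dihedral, $A_4$, $S_4$ or $A_5$, and its isomorphism type determines its conjugacy class. In particular $G$ contains an involution, which must be $-1$. So the center has even order $2l$, and $\det^l$ descends to a character $\psi$ of $\bar G$. We have
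\[
G=\{g\in GL_2(\C):\ \bar g\in\bar G,\ \det(g)^l=\psi(\bar g)\},
\]
so it suffices to determine $\psi$ from $\bar G$ and $l$.

An element $\bar g\neq1$ whose eigenvalues have ratio $\theta$ is represented by matrices with eigenvalues $(1,\theta)$ and $(1,\theta^{-1})$. Neither lies in $G$, so $\psi(\bar g)\neq\theta^{\pm l}$. This determines $\psi$ on involutions, and these generate $\bar G$ unless $\bar G=A_4$. For $A_4$, apply the same condition to an element of order three. It shows that $\psi$ is trivial if and only if $3\nmid l$. The two nontrivial characters of $A_4$ are conjugate under $S_4\subset PGL_2(\C)$.
\end{proof}

\begin{theorem}\label{noncyclic}
Let $G$ and $G'$ be small groups, with $G$ not cyclic, and let $\xi$ and $\xi'$ be nonzero eigenvectors for them. Then $Y(G,\xi)\cong Y(G',\xi')$ as varieties if and only if there is an $h\in GL_2(\C)$ with
\[
hGh^{-1}=G'\qquad\text{and}\qquad h^*\xi'\in\C^*\xi .
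\]
Moreover, if $\xi$ is not of type I, then $ML(\C[Y(G,\xi)])=\C[x,y]^G$.
\end{theorem}

\begin{proof}
The condition is sufficient by Proposition \ref{bundles}. Conversely, let $\Phi:X_\xi\to X_{\xi'}$ be an isomorphism conjugating $G$ to $G'$. If both classes have type I, Lemma \ref{groups} provides $h$. Otherwise we may assume by symmetry that $\xi$ is not of type I.

Transport the derivation $\delta'$ of $X_{\xi'}$ to $A=\C[X_\xi]$ by $\Phi$. It is an eigenvector of $G$, so its kernel contains $B$ by Lemma \ref{rigid}. This kernel has transcendence degree two, and $B=\ker\delta$ is algebraically closed in $A$. So the two kernels are equal. Thus $\Phi$ is an isomorphism of bundles covering an automorphism $h$ of $\A^2$ that fixes the origin. We get $hGh^{-1}=G'$ and $h^*\xi'\in\C^*\xi$.

Suppose that $h$ has degree $e\geq2$, and let $h_e$ be its homogeneous part of degree $e$. The Jacobian determinant of $h_e$ vanishes, so its two components are linearly dependent, and its image is a line. Since $h_e$ intertwines $G$ and $G'$, this line is $G'$-stable. That is impossible, so $h$ is linear.

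For the last assertion, a locally nilpotent derivation of $A^G$ extends uniquely to a $G$-invariant derivation of the finite \'etale extension $A$. The extension is locally nilpotent because $A$ is a domain integral over $A^G$ \cite{Va}. By Lemma \ref{rigid} it vanishes on $B$, so $B^G\subset ML(A^G)$. On the other hand, every character of $G$ occurs in $B$. Hence $b\delta$ is $G$-invariant for some nonzero $b\in B$, and its kernel on $A^G$ is $B^G$.
\end{proof}

\begin{corollary}\label{duval}
Let $G\subset SL_2(\C)$ be finite and not cyclic, with normalizer $N$ in $GL_2(\C)$. The total spaces of nontrivial principal $\Ga$-bundles over $U_G$ are classified by the orbits of the one-dimensional group $N$ on the infinite-dimensional projective space $\mathbb P(H^G)$. Each of them has cylinder isomorphic to $(G\backslash SL_2)\times\A^1$.
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{noncyclic}. The second follows from Danielewski's fiber product argument. If $Y$ is such a total space, then $Y\times_{U_G}(G\backslash SL_2)$ is a principal $\Ga$-bundle over each factor. Both bundles are trivial because the factors are affine.
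\end{proof}

\begin{example}
Let $G$ be the binary icosahedral group. The ring $B^G$ is generated by forms $z_1,z_2,z_3$ of degrees $30,20,12$ with $z_1^2+z_2^3+z_3^5=0$. The classes
\[
z_1^{-m}z_2^{-n}z_3^k,\qquad m,n\geq1,\quad 0\leq k\leq4,
\]
form a basis of $H^G$. Their total spaces are the smooth factorial threefolds $E_{m,n,k}$ of \cite{DFM}. Since $A_5$ is its own normalizer in $PGL_2(\C)$, we have $N=\C^*\cdot G$, and $N$ preserves the line spanned by each of these homogeneous classes. So \emph{the $E_{m,n,k}$ are pairwise nonisomorphic}, and any two of them form a counterexample to cancellation. The class defining $E_{1,1,4}$ has degree $-2$, so this threefold is the homogeneous space $G\backslash SL_2$. By Theorem \ref{cyclic}, all the others have the same universal cover $X_{2,1}$.
\end{example}

\section{Examples in higher dimension}

Let $P$ be a polynomial in variables $z_1,\dots,z_l$, $l\geq0$, such that $P$ and its partial derivatives have no common zero. For $n\geq2$ and positive integers $\mathbf m=(m_1,\dots,m_n)$, consider the smooth hypersurface
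\[
Z_{\mathbf m}(P):\quad x_1^{m_1}u_1+\dots+x_n^{m_n}u_n=P
\]
in $\A^{2n+l}$, and put $\ell(\mathbf m)=m_1\cdots m_n$. For $n=2$ and $P=1$ we recover $X_{m_1,m_2}$.

In place of the explicit substitution of Lemma \ref{move} we use a theorem of van den Essen, Maubach and V\'en\'ereau \cite{EMV}. It states that, for a polynomial ring $C$ over $\C$, every automorphism of $C[y]/(y^b)$ over $\C[y]/(y^b)$ with Jacobian determinant $1$ lifts to a $\C[y]$-automorphism of $C[y]$.

\begin{theorem}\label{higher}
Let $\mathbf m$ and $\mathbf m'$ be $n$-tuples of positive integers.
\begin{enumerate}
\item If $\ell(\mathbf m)=\ell(\mathbf m')$, then $Z_{\mathbf m}(P)\cong Z_{\mathbf m'}(P)$.
\item If $P=z^2-1$, the converse holds.
\item If $n\neq2,4$ and $Z_{\mathbf m}(1)\cong Z_{\mathbf m'}(1)$, then $\ell(\mathbf m)\equiv\ell(\mathbf m')\pmod2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) It suffices to replace two exponents $(a,b)$ by $(ab,1)$. Write the equation as $y^bu+Q=0$ with $Q=x^av+Q_0$, where $Q_0$ does not involve $x,y,u,v$. Let $C$ be the polynomial ring in all the variables except $y$ and $u$. By the hypothesis on $P$, the polynomial $Q$ and its partial derivatives generate the unit ideal of $C$. Grade $C[y]$ by giving $x,v,y$ the degrees $1,-a,a$, and the other variables degree $0$.

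We claim that a graded automorphism of $C[y]/(y^b)$, fixing $y$ and of Jacobian determinant $1$, carries the ideal $(Q-yv)$ to $(Q)$. Suppose inductively that we have reached an ideal with a generator of degree $0$ congruent to $Q+y^kg$ modulo $y^{k+1}$. Here $1\leq k<b$, and $g\in C$ has degree $-ak$. We can write
\[
-g=D_0Q+cQ,
\]
where the derivation $D_0$ of $C$ and the element $c\in C$ are homogeneous of degree $-ak$. Let $h=\operatorname{div}D_0$ and $E=x\partial_x-av\partial_v$. Then $EQ=0$ and $\operatorname{div}(hE)=(1-a-ak)h$. Therefore
\[
D=D_0+\frac{h}{a+ak-1}\,E
\]
has divergence zero and satisfies $DQ=D_0Q$. The automorphism $\exp(y^kD)$ is graded and has Jacobian determinant $1$. Applying it, and multiplying the generator by the unit $1+y^kc$, we obtain a generator congruent to $Q$ modulo $y^{k+1}$. This proves the claim.

A lift of this automorphism to $C[y]$ carries $(y^b,Q-yv)$ to $(y^b,Q)$. It therefore induces an isomorphism
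\[
C[y]\big[(Q-yv)/y^b\big]\cong C[y]\big[Q/y^b\big].
\]
So $Z_{\mathbf m}(P)$ is isomorphic to the hypersurface $y^bu+(x^a-y)v+Q_0=0$. In the coordinates
\[
y_1=x^a-y,\qquad v_1=v+\frac{y^b-x^{ab}}{x^a-y}\,u,
\]
this equation reads $x^{ab}u+y_1v_1+Q_0=0$, as required.

(2) Put $Z=Z_{\mathbf m}(z^2-1)$ and $\ell=\ell(\mathbf m)$. The fiber over the origin of $(x_1,\dots,x_n):Z\to\A^n$ consists of two copies $\Pi_\pm$ of $\A^n$, along which the map is a submersion. Their complement is an $\A^n$-bundle over $\A^n\setminus\{0\}$. The Gysin sequence reads
\[
\Z\xrightarrow{(1,1)}\Z^2\longrightarrow H^{2n}(Z,\Z)\longrightarrow0 ,
\]
so $H^{2n}(Z,\Z)$ is infinite cyclic, generated by $\gamma=[\Pi_+]$.

The substitution $x_i\mapsto x_i^{m_i}$ defines a finite map $q$ of degree $\ell$ from $Z$ to the quadric $Z_1=Z_{(1,\dots,1)}(z^2-1)$. If $\gamma_1$ is the corresponding generator for $Z_1$, then $q^*\gamma_1=\ell\gamma$. The quadric is diffeomorphic to $TS^{2n}$. The class $\theta\in H^{2n}_c(Z_1,\Z)$ dual to the zero section has square $\pm2$ and maps to $\pm2\gamma_1$. So $\pm q^*\theta/(2\ell)$ is a rational class with compact support which maps to $\gamma$, and its square is $\pm1/(2\ell)$. All compactly supported lifts of $\gamma$ have the same square. Hence $\ell$ is a topological invariant of $Z$.

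(3) Put $k=2n-1$. The quadric $\sum x_iu_i=1$ is an affine-linear bundle over $\A^n\setminus\{0\}\cong S^k\times\R$. A smooth section identifies it with the total space of the tangent bundle $\tau$ of $S^k$. The bundle $Z_{\mathbf m}(1)\to\A^n\setminus\{0\}$ is its pullback by a map of degree $\ell$. So $Z_{\mathbf m}(1)$ is diffeomorphic to the total space of $\ell\tau\in\pi_k(BSO(k))$.

For odd $k\neq1,3,7$, the element $\tau$ has order two: it is killed by the Euler number of $S^{k+1}$, and $S^k$ is not parallelizable \cite{BM}. Thus $Z_{\mathbf m}(1)$ is diffeomorphic to $TS^k$ if $\ell$ is odd, and to $S^k\times\R^k$ if $\ell$ is even. The second manifold embeds in $\R^{2k}$. The first does not, since for $k\geq4$ every embedding of $S^k$ in $\R^{2k}$ is isotopic to the standard one \cite{Ha} and so has trivial normal bundle.
\end{proof}

\begin{example}
The fivefold $x^2u+y^2v+zw=1$ is isomorphic to $x^4u+yv+zw=1$. It is not diffeomorphic to $x^3u+yv+zw=1$, although the exponents have the same sum.
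\end{example}

For $P=1$ and $n\geq3$, Theorem \ref{higher} is not a complete classification. We do not know whether two different products can give isomorphic varieties there, as they do for $n=2$.

\end{document}
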